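\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Finitary codings of random walk in random scenery]
{Finitary codings\\ of random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which random walks in i.i.d.\ random scenery, also known as
generalized $T,T^{-1}$ processes, are finitary factors of an i.i.d.\ sequence.
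For any step distribution on any countable group, this holds if and only if the
return probabilities decay exponentially. This completes the study begun by
Steif, who gave a negative answer for simple symmetric walks on $\Z^d$, and by
Keane and Steif, who gave a positive one for the nearest-neighbour walk on $\Z$
with drift. In particular, a drift is not enough when the tails are heavy, and a
symmetric walk gives a finitary factor exactly when the group it generates is
non-amenable. The coding radius can be given a finite moment of any order less
than one. This is optimal, since on torsion groups its mean is always infinite.
\end{abstract}

\maketitle

\section{Introduction and results}

We ask when a random walk in random scenery can be produced from an i.i.d.\
sequence by a rule that reads finitely many inputs for each output. We give a
necessary and sufficient condition, with no assumption on the walk or on the
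group (Theorem~\ref{th:main}). We then find the best moment bound on the coding
radius that holds in this generality (Theorem~\ref{th:radius}). The main tool is
a way of generating an i.i.d.\ sequence together with guarantees that rare events
of long range do not occur (Theorem~\ref{th:thin}).

\medskip
\noindent\emph{Notation.} Intervals are intervals of integers, and $|I|$ is the
cardinality of $I$. The restriction of a sequence $Y$ to a set $I$ is $Y_I$. A
random variable $V\ge0$ has an \emph{exponential tail} if $\E[e^{tV}]<\infty$ for
some $t>0$.

\subsection{Random walk in random scenery}

Let $\mu$ be a probability on a countable group $G$ with identity $e$, and let
$(X_n)_{n\in\Z}$ be i.i.d.\ with law $\mu$. The two-sided walk is defined by
$S_0=e$ and $S_n=S_{n-1}X_n$ for $n\in\Z$. The \emph{scenery} $(\xi(g))_{g\in G}$
is an independent i.i.d.\ family of colours. These take values in a countable
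set and are not a.s.\ constant. We study the stationary processes
\[
 \xi_n:=\xi(S_n),\qquad Z_n:=(X_n,\xi_n),\qquad n\in\Z .
\]
We call $(\xi_n)$ the \emph{colour record} and $Z$ the \emph{random walk in random
scenery}.

\begin{definition}\label{def:fin}
Let $U=(U_n)_{n\in\Z}$ be i.i.d.\ uniform variables, called \emph{labels}, and let
$V=\varphi(U)$ take countably many values. Its \emph{coding radius} is
\[
 \tau:=\min\big\{t\ge0:\ \max_v\P(V=v\mid U_{[-t,t]})=1\big\}.
\]
We say that $V$ is \emph{finitary} if $\tau<\infty$ a.s. A stationary process is
\emph{finitary} (a finitary factor of an i.i.d.\ sequence) if it has the law of
$(\varphi(U_{n+\cdot}))_{n\in\Z}$ for such a $\varphi$, which is called a
\emph{coding}.
\end{definition}

Finitary codings became central in ergodic theory with the work of Keane and
Smorodinsky \cite{KSm}. The process $Z$ is a standard test case for mixing
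properties. For simple random walk on $\Z$ it is Kalikow's $T,T^{-1}$ process,
which is not a factor of an i.i.d.\ sequence at all \cite{Ka1}. For transient walks
it is such a factor, see den Hollander and Steif \cite{HS1}.

Whether the factor can be made finitary is a finer question. Steif \cite{St} showed
that it cannot for the simple symmetric walk on $\Z^d$, in any dimension. Keane and
Steif \cite{KSt} constructed a finitary coding for the nearest-neighbour walk on
$\Z$ with drift. We refer to \cite{HS2} for a survey. To our knowledge, the problem
of deciding which walks admit a finitary coding has remained open.

\subsection{Existence of finitary codings}

The answer depends only on the \emph{spectral radius}
\[
 \varrho:=\limsup_{n\to\infty}\P(S_n=e)^{1/n}.
\]

\begin{theorem}[Existence]\label{th:main}
Let $\mu$ be any probability on a countable group. The following are equivalent.
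\begin{itemize}
\item[(a)] $\varrho<1$.
\item[(b)] The random walk in random scenery $Z$ is finitary.
\item[(c)] The colour record is finitary.
\item[(d)] For some colour $\mathsf c$ of positive probability,
$\P(\xi_1=\dots=\xi_n=\mathsf c)$ decays exponentially in $n$.
\end{itemize}
\end{theorem}

The necessity of (d) is the large deviation obstruction of Marton and Shields
\cite{MaSh}, which was used in \cite{St}. The content of the theorem is that there
is no other obstruction.

Let us make the criterion explicit. We call $\mu$ \emph{irreducible} if its support
generates $G$ as a semigroup.

\begin{corollary}\label{co:groups}
Let $\mu$ be irreducible.
\begin{itemize}
\item If $G$ is non-amenable, then $Z$ is finitary.
\item If $G$ is amenable, then $Z$ is finitary if and only if
\begin{equation}\label{eq:drift}
 \E[e^{-\ell(X_1)}]<1\qquad\text{for some homomorphism }\ell:G\to\R .
\end{equation}
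\end{itemize}
In particular, for symmetric $\mu$, the process $Z$ is finitary if and only if $G$
is non-amenable.
\end{corollary}

\begin{corollary}\label{co:Z}
Let $\mu$ be irreducible on $\Z$, with finite positive mean. Then $Z$ is finitary if
and only if $\P(X_1<-x)$ decays exponentially as $x\to\infty$.
\end{corollary}

Thus the theorem of \cite{KSt} does not extend to all walks with drift, even if all
moments are finite. Informally, a single big jump can cancel the drift accumulated
over a long time, at a cost that is less than exponential.

\subsection{The coding radius}

Our second result describes how far a coding has to look.

\begin{theorem}[Coding radius]\label{th:radius}
Assume that $\varrho<1$.
\begin{itemize}
\item[(1)] For every $\alpha\in(0,1)$ there is a coding of $Z$ with
$\E[\tau^\alpha]<\infty$.
\item[(2)] If $G$ is amenable, there is a coding for which $\tau$ has an exponential
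tail.
\item[(3)] If every element of $G$ has finite order, then $\E[\tau]=\infty$ for every
coding of $Z$.
\end{itemize}
\end{theorem}

\begin{remark}
Free Burnside groups of large odd exponent, on two or more generators, are
non-amenable \cite{Ad}. Hence case (3) occurs and the range of $\alpha$ in (1) is
optimal. This is not due to slow mixing. Indeed, the total variation distance between
the law of $(Z_{(-\infty,0]},Z_{[n,\infty)})$ and the product of its marginals is at
most
\[
 \P(S_i=S_j\text{ for some }i\le0,\ j\ge n)\le\sum_{k\ge n}k\,\P(S_k=e),
\]
which is exponentially small whenever $\varrho<1$.
\end{remark}

For amenable groups, including $\Z^d$, our coding is a short application of a theorem
of Angel and Spinka \cite{AS} to the ladder times of $\ell(S_n)$. Most of the work
concerns non-amenable groups, which in general offer no substitute for ladder times.

\subsection{Ruling out rare events}

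To colour $S_0$, a coding must be \emph{certain} that the same site does not receive
another colour at a remote time. Observing finitely many steps gives no such
certainty. We therefore have to generate the steps together with guarantees.

\begin{definition}
Fix a finite alphabet $\cA$ and constants $\sigma\in(0,1)$, $D\ge1$. A family of sets
$A_I\subseteq\cA^I$, indexed by the finite intervals $I\subset\Z$, is \emph{thin} if,
for $Y$ uniform on $\cA^I$,
\begin{equation}\label{eq:thin}
 \P(Y\in A_I\mid Y_{I\setminus\Gamma})\le D\,|I|^2\,\sigma^{|\Gamma|}
 \qquad\text{for all }\Gamma\subseteq I .
\end{equation}
The family need not be translation invariant.
\end{definition}

\begin{theorem}[Thin events]\label{th:thin}
Fix $\cA,\sigma,D$ and $\alpha\in(0,1)$. There is a rule, commuting with translations,
which takes a thin family $(A_I)$ and labels $(U_a)_{a\in\Z}$, and returns letters
$Y_a\in\cA$ and integers $r_a,t_a\ge0$ with the following properties.
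\begin{itemize}
\item[(1)] The letters $(Y_a)_{a\in\Z}$ are i.i.d.\ and uniform.
\item[(2)] Almost surely, if $I=[a,b]$ and $Y_I\in A_I$, then $|I|<r_a\vee r_b$.
\item[(3)] The rule finds $(Y_a,r_a)$ by inspecting only labels, and sets $A_I$, that
are located in $[a-t_a,a+t_a]$.
\item[(4)] The integers $r_a,t_a$ depend only on the labels. All moments of $r_0$ are
finite, and $\E[t_0^\alpha]<\infty$.
\end{itemize}
\end{theorem}

The idea is as follows. By \eqref{eq:thin}, a sparse set of letters, if it is sampled
last, can steer the word away from $A_I$ whatever the other letters are. Doing so
introduces a small bias. We cancel it exactly by sometimes leaving a larger set of
letters for last, more rarely a still larger one, and so on. The event $A_I$ is
allowed only when this set reaches an endpoint of $I$.

The conditioning in \eqref{eq:thin} cannot be dropped.

\begin{proposition}\label{pr:counter}
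There is a translation invariant family $A_I\subseteq\{0,1\}^I$, whose probabilities
decay exponentially in $|I|$, such that no finitary process $(Y_a,r_a)$ satisfies {\rm(1)}
and {\rm(2)} of Theorem~\ref{th:thin}.
\end{proposition}

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:setup} collects facts on finitary processes and markers.
\item Section~\ref{sec:nec} proves the necessity of $\varrho<1$.
\item Section~\ref{sec:key} reformulates the coding problem and gives a decomposition
lemma.
\item Section~\ref{sec:thin} proves Theorem~\ref{th:thin}.
\item Section~\ref{sec:suff} proves the sufficiency of $\varrho<1$, with parts (1) and
(2) of Theorem~\ref{th:radius} and the two corollaries.
\item Section~\ref{sec:counter} proves Theorem~\ref{th:radius}(3) and
Proposition~\ref{pr:counter}.
\end{itemize}

\section{Setup}\label{sec:setup}

\subsection{Finitary processes}

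We freely split each label into countably many independent ones. If a procedure finds
$V$ after reading only labels in $[-t,t]$, where $t$ is decided along the way, then the
coding radius of $V$ is at most $t$.

Let $(V_n)$ be finitary, with radii $(\tau_n)$. Suppose that $V'$ is found in the same
way by reading $V_n$ and $U_n$ for $|n|\le R$, where $R<\infty$ a.s. Then $V'$ is
finitary, and its radius $\tau'$ satisfies
\begin{equation}\label{eq:comp}
 \P(\tau'>2t)\le\P(R>s)+(2s+1)\,\P(\tau_0>t),\qquad 0\le s\le t .
\end{equation}
Taking $s=t$, we see that $\tau'$ has an exponential tail if $R$ and $\tau_0$ do. If $R$
has all moments and $\E[\tau_0^\alpha]<\infty$, taking $s=t^\delta$ with $\delta$ small
shows that $\tau'$ has all moments of order less than $\alpha$.

\subsection{Ladder times}

We use the following result, which extends work of Rudolph \cite{Ru}.

\begin{theorem}[Angel and Spinka \cite{AS}]\label{th:AS}
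Consider a stationary, irreducible and aperiodic Markov chain on a countable set. If the
return time to some state has an exponential tail, then the chain is finitary, with a
coding radius that has an exponential tail.
\end{theorem}

\begin{lemma}\label{le:ladder}
Let $(\eta_n)_{n\in\Z}$ be i.i.d.\ with countably many values. Let $\phi$ be an integer
valued function with $\theta:=\E[e^{-t\phi(\eta_0)}]<1$ for some $t>0$. Call $n$ a
\emph{ladder time} if $\sum_{u<v\le n}\phi(\eta_v)\ge0$ for all $u<n$. Then the process
$(\eta_n,\ind_{\{n\text{ is a ladder time}\}})$ is finitary. The coding radius and the
distance from $0$ to the previous ladder time have exponential tails.
\end{lemma}

\begin{proof}
By Markov's inequality,
\begin{equation}\label{eq:chern}
 \P\big(\phi(\eta_1)+\dots+\phi(\eta_n)\le0\big)\le\theta^n .
\end{equation}
Hence $W_n:=\max_{u\le n}\big(-\sum_{u<v\le n}\phi(\eta_v)\big)$ is a.s.\ finite. It
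vanishes exactly at ladder times, and $W_n=(W_{n-1}-\phi(\eta_n))^+$. So $(\eta_n,W_n)$
is a stationary Markov chain.

Choose a value $g$ of positive probability with $\phi(g)\ge1$. The state $(g,0)$ can be
reached from every state, and from itself in one step. The chain is therefore
irreducible and aperiodic on the support of its stationary law. The excursions of $W$
from $0$ are i.i.d., and their lengths have exponential tails by \eqref{eq:chern}. Each
consists of the single step $g$ with positive probability. So the return time to $(g,0)$
has an exponential tail, and Theorem~\ref{th:AS} applies.
\end{proof}

\begin{lemma}\label{le:gamma}
Let $\beta>0$, and let $(\gamma_u)_{u\in\Z}$ be i.i.d.\ integers with
$\P(\gamma_u\ge m)=e^{-\beta m}$ for $m\ge0$. Then the sets
\[
 \Xi_a:=\{(a-u,\gamma_u):\ u\le a\le u+\gamma_u\},\qquad a\in\Z,
\]
are a.s.\ finite. They form a finitary process whose radius has an exponential tail.
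\end{lemma}

\begin{proof}
Lemma~\ref{le:ladder} applies to $\phi(\gamma)=1-\gamma\ind_{\{\gamma>K\}}$, with
$t=\beta/2$ and $K\ge1$ large. Let $n<a-K$ be a ladder time. For $u\le n$ we have
$\sum_{u\le v\le n}\phi(\gamma_v)\ge0$, whence $\gamma_u\le K\vee(n-u+1)<a-u$. So only
$u\in(n,a]$ can contribute to $\Xi_a$, and we conclude by \eqref{eq:comp}.
\end{proof}

\subsection{Markers}\label{sec:markers}

Nested markers are a standard device in finitary coding, see \cite{KSm,Sp}. We need a
version with controlled gaps. Fix an integer $Q\ge4$ and put $M_0=\Z$. Given $M_{j-1}$,
assign fresh labels to its points, and call two of them neighbours if their distance is
less than $Q^j$. Going through the points by increasing label, put a point in $M_j$
unless one of its neighbours is already there.

A \emph{descending chain} is a sequence of successive neighbours with decreasing labels.
Since $M_{j-1}$ is $Q^{j-1}$-separated, each point has at most $2Q$ neighbours. So
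\begin{equation}\label{eq:chain}
 \P(\text{a descending chain with more than $n$ terms starts at }a)\le(2Q)^n/n!\,.
\end{equation}
Thus $M_j$ is well defined, and its indicator process is finitary.

The gaps of $M_j$ lie between $Q^j$ and $3Q^j$. Indeed, if $x<y$ are consecutive in $M_j$,
then $[x+Q^j,y-Q^j]$ contains no point of $M_{j-1}$, so by induction
$y-x\le2Q^j+3Q^{j-1}$.

The \emph{level} of $a$ is the largest $j$ with $a\in M_j$. It is a.s.\ finite, because
$\P(a\in M_j)\le Q^{-j}$. Of two consecutive points of $M_j$, at least one has level $j$.
Hence, for any interval $I$,
\begin{equation}\label{eq:count}
 |I\cap M_j|\le\frac{|I|}{Q^j}+1,\qquad
 |\{a\in I:\ a\text{ has level }j\}|\ge\Big\lfloor\frac{|I|}{6Q^j}\Big\rfloor .
\end{equation}

\section{Proof of Theorem~\ref{th:main}: necessity}\label{sec:nec}

Clearly (b) implies (c). Assume (c), and fix a colour $\mathsf c$ of positive probability.
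For some $t$, the event $\{\tau\le t,\ \xi_0\ne\mathsf c\}$ has probability
$\varepsilon>0$. Its translates by multiples of $2t+1$ are independent, so
\[
 \P(\xi_1=\dots=\xi_n=\mathsf c)\le(1-\varepsilon)^{\lfloor n/(2t+1)\rfloor}.
\]
This is (d).

To see that (d) implies (a), suppose that $\varrho=1$ and let $\delta>0$. Choose $q\ge1$
with $\P(S_q=e)>e^{-\delta q}$, and then a finite set $F\subseteq G$ with
\[
 \P(S_q=e,\ S_1,\dots,S_q\in F)\ge e^{-\delta q}.
\]
Repeating such a loop $n$ times, in a scenery that is constant on $F$, gives
\[
 \P(\xi_1=\dots=\xi_{qn}=\mathsf c)\ge\P(\xi(e)=\mathsf c)^{|F|}\,e^{-\delta qn}.
\]
Since $\delta$ is arbitrary, (d) fails. \qed

\section{Strategy and key lemmas}\label{sec:key}

\subsection{Reformulation}

It is enough that each self-intersection of the walk be known at \emph{one} of its two
times.

\begin{lemma}\label{le:radii}
Let $(X_n,R_n)_{n\in\Z}$ be a finitary process, where $(X_n)$ is i.i.d.\ with law $\mu$ and
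the $R_n\ge0$ are integers. Assume that a.s.
\begin{equation}\label{eq:radii}
 S_i=S_j\qquad\Longrightarrow\qquad|i-j|\le R_i\vee R_j .
\end{equation}
Then $Z$ has a finitary coding, whose radius satisfies \eqref{eq:comp} with $R=R_0$.
\end{lemma}

\begin{proof}
Let $n^*$ minimize $(R_m,m)$ lexicographically among the times $m$ with $S_m=S_n$. By
\eqref{eq:radii}, any such $m$ with $R_m\le R_n$ lies in $[n-R_n,n+R_n]$. So $n^*$ exists
and is found by reading $(X,R)$ in this interval.

Take an independent i.i.d.\ sequence of colours $(\zeta_n)$, and output
$(X_n,\zeta_{n^*})$. Since $m^*=n^*$ if and only if $S_m=S_n$, this process has the law
of $Z$.
\end{proof}

\subsection{A decomposition of the uniform law}

The next lemma cancels the bias mentioned after Theorem~\ref{th:thin}. It is in the spirit
of the decompositions of transition kernels into mixtures in \cite{Ka2,CFF}.

\begin{lemma}\label{le:dec}
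Let $Y$ be uniform on $\cA^V$, with $V$ finite, and let
$\Lambda_0\subseteq\dots\subseteq\Lambda_n\subseteq V$. Let $w_0,\dots,w_n>0$ have sum one,
and let $E_0,\dots,E_n\subseteq\cA^V$ satisfy
\begin{equation}\label{eq:dec}
 \P(Y\in E_j\mid Y_{V\setminus\Lambda_j})\le\sum_{i>j}w_i,\qquad0\le j\le n .
\end{equation}
Then there are explicit functions $f_0,\dots,f_n\ge0$ on $\cA^V$ such that
\[
 \sum_{j=0}^nf_j=1,\qquad\E[f_j(Y)\mid Y_{V\setminus\Lambda_j}]=w_j,\qquad
 f_j=0\ \text{ on }E_j .
\]
\end{lemma}

\begin{proof}
Write $\E_j$ for the conditional expectation given $Y_{V\setminus\Lambda_j}$. Suppose that
$f_0,\dots,f_{j-1}$ have been defined, and that $h_j:=1-\sum_{i<j}f_i$ takes values between
$0$ and $1$. For $i<j$ we have $\E_jf_i=\E_j\E_if_i=w_i$. So $\E_jh_j=\sum_{i\ge j}w_i$, and
\eqref{eq:dec} gives $\E_j[h_j\ind_{E_j^c}]\ge w_j$. Put
\[
 f_j:=\frac{w_j\,h_j\,\ind_{E_j^c}}{\E_j[h_j\ind_{E_j^c}]}\,.
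\]
Then $0\le f_j\le h_j$, and the induction continues. At the end $h_{n+1}\ge0$ has mean zero,
so it vanishes.
\end{proof}

\section{Proof of Theorem~\ref{th:thin}}\label{sec:thin}

Fix integers $p,\kappa\ge1$ with $p/(p+1)>\alpha$ and $|\cA|\,\sigma^\kappa\le1$. Set
\[
 Q:=10^4\kappa^2,\qquad B:=Q^{p+3},\qquad L_k:=B\,Q^{(p+1)k},\qquad m_k:=B\,Q^{k+1}.
\]
Define $\beta>0$ by $e^{-12\beta B^2}=\sigma$, and choose $k_0\ge2$ such that
\begin{equation}\label{eq:k0}
 5D\,L_k^4\,\sigma^{m_k/(2B)}\le1\qquad\text{for all }k\ge k_0 .
\end{equation}
From independent parts of the labels we build the markers $(M_j)$ of
Subsection~\ref{sec:markers} and the variables $(\gamma_u)$ of Lemma~\ref{le:gamma}. All
other random choices below use fresh labels. Those made by a tile use labels at its left
endpoint, with separate ones for each stage.

\subsection*{Step 1. Tiles and claims}

For $k\ge k_0$, a \emph{tile of stage $k$} is an interval $T=[x,y)$, where $x<y$ are
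consecutive points of $M_{(p+1)k+p+3}$. Thus $L_k\le|T|\le3L_k$. Its \emph{neighbourhood}
is $N_T:=[x-L_k,y+L_k)$, of length at most $5L_k$. We order the tiles by stage, and within
a stage by independent labels. The words \emph{earlier} and \emph{later} refer to this order.

A tile $T$ of stage $k$ has two sets of distinguished points.
\begin{itemize}
\item Its \emph{guards} are its points in $M_{pk}\setminus M_{p(k+1)}$.
\item Its \emph{anchors} are its points of level $(p+1)k$. Their number is between $1$ and
$3B$. No point is an anchor of two tiles.
\end{itemize}
Let $\gamma_T$ be the minimum of $\gamma_u$ over the anchors of $T$. The \emph{state} of $T$ is
\[
 s_T:=\begin{cases}0&\text{if }\gamma_T<m_k,\\ \gamma_T\wedge L_k&\text{otherwise.}\end{cases}
\]
Given the markers and the order, the states are independent. Each value
$s\in\{0\}\cup[m_k,L_k]$ has a conditional probability $w_T(s)>0$. For such $s<L_k$,
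\begin{equation}\label{eq:tail}
 \sum_{s'>s}w_T(s')\ge e^{-3\beta B\,((s+1)\vee m_k)}\ge e^{-6\beta B\,(s\vee m_k)}
 =\sigma^{(s\vee m_k)/(2B)} .
\end{equation}

In state $s$, the \emph{blocks} of $T$ are the intervals $[u,u+s)$, where $u$ is an anchor of
$T$. In state $0$ there are none. A tile \emph{claims} its guards and the points of its blocks.
These all lie in $N_T$. Since $s_T\le\gamma_u$ for each anchor $u$, Lemma~\ref{le:gamma} shows
that a point is claimed by finitely many tiles. The latest of them \emph{owns} the point. A point
with no owner is \emph{free}.

\subsection*{Step 2. Sampling the letters}

Free points receive independent uniform letters. The remaining letters are chosen by their
owners, as we now describe.

Fix a tile $T$ of stage $k$. Let $H_T$ be the set of points of $N_T$ claimed by later tiles, and
put $V_T:=N_T\setminus H_T$. Let $\Lambda_T(s)$ be the set of points of $V_T$ that $T$ would claim
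in state $s$. This set increases with $s$, and $T$ owns exactly $\Lambda_T(s_T)$.

We say that $T$ \emph{protects} an interval $I\subseteq N_T$ in state $s$ if $s<L_k$,
$|I|<L_k$ and
\begin{equation}\label{eq:protect}
 |I\cap\Lambda_T(s)|-\kappa\,|I\cap H_T|\ \ge\ (s\vee m_k)/B .
\end{equation}
Let $E_s\subseteq\cA^{V_T}$ consist of the words $y$ for which there is such an $I$ with the
property that $y_{I\setminus H_T}$ extends to a word of $A_I$. In particular
$E_{L_k}=\emptyset$.

There are at most $5L_k^2$ protected intervals, and $|\cA|^{|I\cap H_T|}$ extensions for each.
We apply \eqref{eq:thin} with $\Gamma=I\cap\Lambda_T(s)$, and then \eqref{eq:protect} and
\eqref{eq:k0}. For a uniform word $Y'$ on $V_T$, this gives
\[
 \P\big(Y'\in E_s\mid Y'_{V_T\setminus\Lambda_T(s)}\big)
 \le5D\,L_k^4\,\sigma^{(s\vee m_k)/B}\le\sigma^{(s\vee m_k)/(2B)} .
\]
By \eqref{eq:tail}, Lemma~\ref{le:dec} applies with the weights $w_T(s)$, and yields functions
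$f_{T,s}$. They depend on the states of later tiles through $H_T$, but not on the state of $T$ or
of earlier tiles.

The points of $V_T\setminus\Lambda_T(s_T)$ are free or owned by earlier tiles. Given their
letters, \emph{the tile $T$ draws the letters on $\Lambda_T(s_T)$ with density
$f_{T,s_T}/w_T(s_T)$} with respect to the uniform law. Since $f_{T,s}$ vanishes on $E_s$, the
following holds whatever letters are later put on $H_T$:
\begin{equation}\label{eq:safe}
 T\text{ protects }I\text{ in state }s_T\qquad\Longrightarrow\qquad Y_I\notin A_I .
\end{equation}

\subsection*{Step 3. The rule is local}

Call $T'$ a \emph{predecessor} of $T$ if it is earlier and $N_{T'}\cap N_T\ne\emptyset$. A tile has
finitely many predecessors, and its neighbourhood meets at most $2Q$ others of the same stage. So
\eqref{eq:chain} also bounds chains of predecessors within one stage. It follows that a.s.\ every
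tile has finitely many iterated predecessors. Hence Step~2 defines all the letters $Y_a$. We set
\[
 r_a:=\max\big(\{L_{k_0-1}\}\cup\{L_k:\ a\text{ lies in a block of stage }k\}\big).
\]
The construction commutes with translations.

If $r_0>L_k$ with $k\ge k_0$, then $\gamma_u\ge m_{k+1}\vee|u|$ for some $u\le0$. This has
probability $O(e^{-\beta m_{k+1}/2})$. So $r_0$ has all moments.

To define $t_0$, we try for $k=k_0,k_0+1,\dots$ to carry out the computation of $(Y_0,r_0)$ inside
$W_k:=[-k^3L_k,k^3L_k]$. We put $t_0=k^3L_k$ at the first success. Which points and tiles must be
inspected depends only on the labels. Consider the following events.
\begin{itemize}
\item[(i)] The origin belongs to $M_{p(k+1)}$.
\item[(ii)] A chain with more than $k^2$ terms starts in $W_k$. Here we count descending chains in
the construction of the sets $M_j$ with $Q^j\le L_k$, and chains of predecessors within one stage
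$k'\le k$.
\item[(iii)] For some $a\in W_k$, either the coding radius of $\Xi_a$ exceeds $L_k$, or $\Xi_a$
contains a pair with $\gamma_u\ge m_{k+1}$.
\end{itemize}
Event (i) has probability at most $Q^{-p(k+1)}$. Events (ii) and (iii) have probability
$o(Q^{-pk})$, by \eqref{eq:chain}, Lemma~\ref{le:gamma} and a union bound.

Suppose that none of them occurs, and consider points in the middle half of $W_k$, with $k$ large.
Membership in the sets $M_j$ with $Q^j\le L_k$ is decided by labels within distance $2k^2L_k$. This
identifies the tiles of stage at most $k$, with their guards and anchors, and the variables $\Xi_a$
give their states. The same variables show that no block of a higher stage is present. So the points
claimed by higher stages are exactly those of $M_{p(k+1)}$, which are known.

In particular, the origin is free or has an owner of stage at most $k$. The iterated predecessors of
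the owner lie within distance $O(k^2\sum_{k'\le k}L_{k'})=O(k^2L_k)$. Hence the attempt succeeds, and
\[
 \P(t_0>k^3L_k)=O(Q^{-pk}).
\]
Since $L_k=BQ^{(p+1)k}$ and $\alpha<p/(p+1)$, we get $\E[t_0^\alpha]<\infty$. This proves (3)
and (4).

\subsection*{Step 4. The letters are i.i.d.}

We condition on the markers and on the order. First run the construction with only a finite family
of tiles $T_1<\dots<T_n$, ignoring the claims of all others. This is possible because the bounds in
Step~2 hold for any set $H_T$. Let $H_j$ be the set claimed by $T_{j+1},\dots,T_n$. We show by
induction on $j$ that
\begin{equation}\label{eq:ind}
 \text{given the states of }T_{j+1},\dots,T_n,\text{ the letters outside $H_j$ are i.i.d.\ uniform.}
\end{equation}

For $j=0$ these are the letters at free points. Assume \eqref{eq:ind} for $j-1$, write $T=T_j$, and
fix the states of the later tiles. Given also $s_T=s$, the letters outside
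$H_{j-1}=H_j\cup\Lambda_T(s)$ are i.i.d.\ uniform. Once $T$ has drawn its letters, the law outside
$H_j$ therefore has density $f_{T,s}/w_T(s)$. Since $s_T$ is independent of the later states,
averaging over it gives the density $\sum_sf_{T,s}=1$. This proves \eqref{eq:ind}. For $j=n$ it says
that all letters are i.i.d.\ uniform.

Now let the finite family increase to the set of all tiles. The computation of a given $Y_a$ involves
finitely many tiles, and finitely many further tiles claim points in their neighbourhoods. Once all of
these belong to the family, the finite construction returns $Y_a$. This proves (1).

\subsection*{Step 5. Long events do not occur}

Let $I=[a,b]$ satisfy $|I|\ge r_a\vee r_b$. By \eqref{eq:safe}, property (2) will follow if we find a
tile that protects $I$ in its actual state.

There is $k\ge k_0$ with $L_{k-1}\le|I|<L_k$. Since $r_a,r_b<L_k$, neither endpoint lies in a block of
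stage $k$ or higher. Hence
\begin{equation}\label{eq:inside}
 \text{every block of stage at least $k$ that meets $I$ is contained in $I$.}
\end{equation}
Put $\eta:=1/(100\kappa)$, so that $\kappa/Q=\eta/100$. Put also $x:=|I|\,Q^{-pk}$, so that
$x\ge Q^{k+2}$. By \eqref{eq:count}, the interval $I$ contains at most $2x/Q$ guards of stages higher
than $k$.

We first choose a tile $T$ of stage $k$ such that $|I\cap T|\ge\eta|I|$ and
\begin{equation}\label{eq:guards}
 |\{\text{guards of $T$ in }I\}|-\kappa\,|\{\text{guards of later tiles in }I\}|
 \ \ge\ \frac xQ\ \ge\ \frac{m_k}B\,.
\end{equation}
At most two tiles of stage $k$ meet $I$. Let $T'$ be the latest of them.
\begin{itemize}
\item If $|I\cap T'|\ge\eta|I|$, take $T=T'$. By \eqref{eq:count}, the left side of
\eqref{eq:guards} is at least $\eta x/7-2\kappa x/Q\ge\eta x/10\ge x/Q$.
\item Otherwise let $T$ be the other tile, so that $|I\cap T|\ge|I|/2$. The left side is then at least
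$x/13-\kappa(\eta x+1+2x/Q)\ge x/20\ge x/Q$.
\end{itemize}
Since $\eta|I|\ge\eta Q^2Q^{(p+1)k}\ge6Q^{(p+1)k}$, the interval $I$ contains an anchor of $T$. We now
distinguish two cases.

\smallskip
\emph{Case 1: neither $T$ nor any later tile has a block that meets $I$.} Then $s_T=0$, because $I$
contains an anchor of $T$. Moreover $I\cap H_T$ consists of the guards of later tiles in $I$, and
$I\cap\Lambda_T(0)$ consists of the guards of $T$ in $I$. So \eqref{eq:guards} gives
\eqref{eq:protect}, and $T$ protects $I$.

\smallskip
\emph{Case 2: there is such a tile.} Let $T^*$ be the latest one, with stage $k^*\ge k$ and state
$s\ge m_{k^*}$. By \eqref{eq:inside}, one of its blocks is contained in $I$. So $s\le|I|<L_{k^*}$, and
$I\subseteq N_{T^*}$ because $I$ meets $T^*$. The set $I\cap H_{T^*}$ contains only guards of later
tiles, which lie in $M_{pk^*}$. Therefore
\[
 |I\cap H_{T^*}|\le L_{k^*}Q^{-pk^*}+1\le2m_{k^*}/Q\le2s/Q ,
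\]
and
\[
 |I\cap\Lambda_{T^*}(s)|-\kappa\,|I\cap H_{T^*}|\ \ge\ s-(\kappa+1)\frac{2s}Q\ \ge\ \frac sB\,.
\]
Thus $T^*$ protects $I$, and the theorem is proved. \qed

\section{Proof of Theorem~\ref{th:main}: sufficiency}\label{sec:suff}

We assume that $\varrho<1$ and construct radii as in Lemma~\ref{le:radii}. The bounds obtained on the
way prove parts (1) and (2) of Theorem~\ref{th:radius}.

\subsection{Reduction to irreducible walks}

Suppose that some $g$ in the support of $\mu$ has no inverse in the monoid generated by the support.
Then a product of steps that includes $g$ cannot equal $e$, since $xgy=e$ gives $g^{-1}=yx$. So
\eqref{eq:radii} holds with
\[
 R_j:=j-\max\{u\le j:\ X_u=g\},
\]
and we obtain a coding whose radius has an exponential tail.

Otherwise the support generates a subgroup as a semigroup. We replace $G$ by this subgroup, which is
amenable if $G$ is. Henceforth $\mu$ is irreducible.

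\subsection{The amenable case}

The next lemma is a form of the non-symmetric Kesten criterion, see Dougall and Sharp \cite{DS}. We
include a proof that covers all countable groups and all step distributions.

\begin{lemma}\label{le:hom}
If $G$ is amenable, $\mu$ is irreducible and $\varrho<1$, then \eqref{eq:drift} holds.
\end{lemma}

\begin{proof}
Fix $z>1$ with $z\varrho<1$, and put $h(x):=\sum_{n\ge0}z^n\,\P(xS_n=e)$. By irreducibility $h$ is
positive and finite. Also
\begin{equation}\label{eq:super}
 \sum_g\mu(g)\,h(xg)\le h(x)/z .
\end{equation}
Iterating gives $\P(S_n=g)\,h(xg)\le h(x)$. Applying this to $g$ and to $g^{-1}$, we see that
$x\mapsto\log(h(x)/h(xg))$ is bounded for each $g$.

Let $\mathfrak m$ be a right-invariant mean on $G$, and let $\ell(g)$ be the mean of this function. By
invariance, $\ell$ is a homomorphism. Jensen's inequality gives
$e^{-\ell(g)}\le\mathfrak m[h(\cdot\,g)/h]$. By \eqref{eq:super}, it follows that
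$\sum_{g\in F}\mu(g)e^{-\ell(g)}\le1/z$ for every finite $F$. So $\E[e^{-\ell(X_1)}]\le1/z<1$.
\end{proof}

For large $K$, Lemma~\ref{le:ladder} applies to $\eta_n=X_n$, with $\phi:=\lfloor K\ell\rfloor$ and
$t=1/K$. Let $u(j)$ be the last ladder time $u<j$ such that $\sum_{u<v\le j}\phi(X_v)>0$, and put
$R_j:=j-u(j)$. For $i\le u(j)$ we have
\[
 K\,\ell(S_i^{-1}S_j)\ge\sum_{i<v\le j}\phi(X_v)>0 ,
\]
so $S_i\ne S_j$. This gives \eqref{eq:radii}.

If $R_0>2n$, then either $[-2n,-n]$ contains no ladder time, or $\sum_{u<v\le0}\phi(X_v)\le0$ for some
$u\le-n$. Both events have exponentially small probability. By \eqref{eq:comp} and
Lemma~\ref{le:radii}, the process $Z$ has a coding whose radius has an exponential tail.

\subsection{The non-amenable case}\label{sec:nonam}

For a probability $\nu$ on $G$, let $\|\nu\|$ be the norm of convolution by $\nu$ on $\ell^2(G)$.
Kesten's theorem \cite{Ke} states that $\|\nu\|<1$ if $\nu$ is symmetric and its support generates a
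non-amenable group. It yields a local bound which is uniform in the steps that are held fixed.

\begin{lemma}\label{le:local}
Let $G$ be non-amenable and $\mu$ irreducible. There are a finite subset $F$ of the support of $\mu$,
an integer $q\ge1$ and $\sigma\in(0,1)$ with the following property. If $P_1,\dots,P_n$ are
independent, and each is a product of $q$ independent uniform elements of $F$, then
\begin{equation}\label{eq:local}
 \P(g_0P_1g_1P_2\cdots P_ng_n=e)\le\sigma^n\qquad\text{for all }g_0,\dots,g_n\in G .
\end{equation}
\end{lemma}

\begin{proof}
Consider words in the support of $\mu$, and let $d$ be the greatest common divisor of the lengths of
those with product $e$. All large multiples of $d$ are such lengths. Two words with the same product
have the same length modulo $d$, as one sees by appending a word for the inverse. So length defines a
homomorphism $G\to\Z/d\Z$.

Its kernel is non-amenable, and hence contains a finite symmetric set $\Sigma$ that generates a
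non-amenable group. Padding with words of product $e$, we can write all elements of $\Sigma$ as words
of a common length $q$. Let $F$ be the set of letters used, and let $\nu$ be the law of $P_1$. Then
$\nu$ dominates a positive multiple of the uniform law on $\Sigma$, so $\sigma:=\|\nu\|<1$.
Translations are isometries of $\ell^2(G)$, and \eqref{eq:local} follows.
\end{proof}

Write $\mu=\vartheta\mu_0+(1-\vartheta)\mu_1$, where $0<\vartheta<1$, $\mu_0$ is uniform on $F$ and
$\mu_1$ is a probability. Declare each time \emph{soft} with probability $\vartheta$, independently. A
\emph{window} is a maximal run of soft times whose length is exactly $q$. Outside the windows, draw
independent steps, with law $\mu_0$ at soft times and $\mu_1$ at the others. Let $\omega$ denote these
data. If the windows are filled with words that are i.i.d.\ uniform in $\cA:=F^q$ given $\omega$, then
$(X_n)$ is i.i.d.\ with law $\mu$.

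Number the windows by $a\in\Z$. The \emph{cell} $a$ runs from the first time of window $a$ to the time
just before window $a+1$. Let $\lambda_a$ be its length. For $I=[a,b]$ with $a<b$ and
$\lambda_a\vee\lambda_b\le|I|$, let $A_I\subseteq\cA^I$ be the set of fillings for which
\[
 X_{i+1}\cdots X_j=e\qquad\text{for some $i$ in cell $a$ and some $j$ in cell $b$.}
\]
For all other $I$, put $A_I=\emptyset$.

There are at most $|I|^2$ pairs $(i,j)$, and each of these products contains the whole of the windows
$a+1,\dots,b-1$. Conditioning also on the windows $a$ and $b$, we see from \eqref{eq:local} that
\eqref{eq:thin} holds with $D=\sigma^{-2}$, for every $\omega$.

We fill the windows by the rule of Theorem~\ref{th:thin}, using a fresh label at the first time of
each window. The rule commutes with translations, so the choice of numbering is irrelevant. For $i$ in
cell $a$, let $R_i$ be the total length of the cells $a'$ with $|a'-a|\le r_a\vee\lambda_a$.

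Suppose that $S_i=S_j$, with $i$ and $j$ in cells $a\le b$, and let $I=[a,b]$. Then $a=b$, or
$|I|<\lambda_a\vee\lambda_b$, or $Y_I\in A_I$. In the last case $|I|<r_a\vee r_b$. Each alternative
gives $|i-j|\le R_i\vee R_j$, which is \eqref{eq:radii}.

It remains to bound the radius. Let cell $0$ contain time $0$, and let $N(t)$ be the total length of
the cells $a$ with $|a|\le t+1$. Disjoint stretches of $q+2$ times display a window with its two
neighbours independently, each with the same positive probability. So $\P(N(t)>Ct)$ decays exponentially
for some constant $C$, and $\lambda_0$ has an exponential tail. For any random integer $V\ge0$,
\[
 \P(N(V)>Ct)\le\P(V>t)+\P(N(t)>Ct).
\]
It follows that $R_0\le N(r_0\vee\lambda_0)$ has all moments. The pair $(X_0,R_0)$ is found from the
labels within distance $N(t_0\vee r_0\vee\lambda_0)$, which has a finite moment of order $\alpha$. By
Lemma~\ref{le:radii} and \eqref{eq:comp}, the process $Z$ has a coding whose radius has all moments of
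order less than $\alpha$. As $\alpha<1$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Corollaries~\ref{co:groups} and~\ref{co:Z}}

Subsection~\ref{sec:nonam} used only irreducibility and non-amenability, which gives the first claim of
Corollary~\ref{co:groups}. The second follows from Theorem~\ref{th:main}, Lemma~\ref{le:hom} and the
bound $\P(S_n=e)\le\E[e^{-\ell(X_1)}]^n$. For symmetric $\mu$, condition \eqref{eq:drift} fails, since
$\E[e^{-\ell(X_1)}]=\E[\cosh\ell(X_1)]\ge1$.

On $\Z$, condition \eqref{eq:drift} asks that $\E[e^{-tX_1}]<1$ for some real $t$. If $\E[X_1]>0$, then
Jensen's inequality forces $t>0$, so the left tail decays exponentially. Conversely, if it does, then
$(\E[e^{-tX_1}]-1)/t\to-\E[X_1]<0$ as $t\downarrow0$. \qed

\section{Counterexamples}\label{sec:counter}

\subsection{A concatenation lemma}

Given a coding, we write $J_i:=[i-\tau_i,i+\tau_i]$, where $\tau_i$ is the radius at $i$. For any
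interval $I$, the event $\{J_i\subseteq I,\ Z_i=z\}$ depends only on $U_I$, up to a null set.

\begin{lemma}\label{le:concat}
Suppose that $Z$ has a coding with $\E[\tau]<\infty$. Then there are a word $v$, a number
$\varepsilon>0$ and, for all large $n$, a set $\mathcal W_n$ of words of length $n$, such that:
\begin{itemize}
\item $\P(Z_{[1,n]}\in\mathcal W_n)\ge\varepsilon$;
\item every word $w_1vw_2v\cdots vw_N$ with $w_i\in\mathcal W_n$ has positive probability.
\end{itemize}
\end{lemma}

\begin{proof}
By Borel--Cantelli, $\tau_i\le|i|/2$ for all but finitely many $i$. We can therefore choose in turn
integers $0<a<b<c$ and a word $v=(v_i)_{|i|\le b}$ such that the following four events hold together
with positive probability:
\begin{align*}
 F^-&:=\{J_i\subseteq(-\infty,-a)\ \ \forall i<-b\},&
 G^-&:=\{J_i\subseteq[-c,a],\ Z_i=v_i\ \ \forall i\in[-b,0]\},\\
 F^+&:=\{J_i\subseteq(a,\infty)\ \ \forall i>b\},&
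 G^+&:=\{J_i\subseteq[-a,c],\ Z_i=v_i\ \ \forall i\in[1,b]\}.
\end{align*}
The events $F^\pm$ do not involve the middle labels $U_{[-a,a]}$. Regard the indicators of $G^\pm$ as
functions $g^\pm$ of the middle labels. Then $g^-$ and $g^+$ are random elements of a separable $L^2$
space, determined by $U_{[-c,-a)}$ and $U_{(a,c]}$ respectively, and
\[
 \E\big[\ind_{F^-}\ind_{F^+}\langle g^-,g^+\rangle\big]>0 .
\]
The pairs of vectors with positive inner product form a countable union of products of open balls. So
there are balls $O^-,O^+$ such that the inner product is positive on $O^-\times O^+$, and such that both
events $F^\pm\cap\{g^\pm\in O^\pm\}$ have positive probability.

For $n\ge2c$ put $d:=n+2b+1$. Let $\mathcal B_n$ be the event that
\begin{itemize}
\item $J_i\subseteq(a,d-a)$ for all $i\in(b,b+n]$;
\item $\{g^+\in O^+\}$ holds, and so does the translate by $d$ of $\{g^-\in O^-\}$.
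\end{itemize}
This event depends only on $U_{(a,d-a)}$, and on it these labels determine $Z_{(b,b+n]}$. It contains the
intersection of $F^+\cap\{g^+\in O^+\}$ with the translate by $d$ of $F^-\cap\{g^-\in O^-\}$. Since the
labels are mixing, there is $\varepsilon>0$ with $\P(\mathcal B_n)\ge\varepsilon$ for large $n$.

Let $\mathcal W_n$ consist of the words $w$ with $\P(\mathcal B_n,\ Z_{(b,b+n]}=w)>0$. The first claim is
then clear. For the second, require for $i=1,\dots,N$ the translate by $(i-1)d$ of the event
corresponding to $w_i$. These events involve disjoint sets of labels. Given those labels, each stretch
of middle labels around $d,2d,\dots,(N-1)d$ realizes the translate of $G^-\cap G^+$ with positive
probability, independently of the others. This writes $v$ between consecutive words $w_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:radius}(3)}

Suppose that $\E[\tau]<\infty$, and take $w,w'\in\mathcal W_n$. Let $N$ be the order of the product of
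the steps in $wv$. The word $(wv)^Nw'$ has positive probability, and in it the first $w$ and the final
$w'$ start from the same site. Hence, if the paths of $w$ and $w'$ are both started at $e$, they assign
the same colour to every site that they share.

So there is a deterministic colouring of $G$, depending on $n$, with which all words of $\mathcal W_n$
agree. Let $p_*<1$ be the largest probability of a colour. Then
\[
 \varepsilon\le\P(Z_{[1,n]}\in\mathcal W_n)\le\E\big[p_*^{\,|\{S_1,\dots,S_n\}|}\big].
\]
The walk is transient because $\varrho<1$, so the right side tends to zero. This is a
contradiction. \qed

\subsection{Proof of Proposition~\ref{pr:counter}}

For $|I|=n$, let $A_I$ be the set of binary words that differ in at most $n/10$ places from a word with
period at most $\sqrt n$. By Hoeffding's inequality, its probability is at most
$\sqrt n\,2^{\sqrt n}e^{-0.32\,n}$.

Let $(Y_a,r_a)$ be any finitary process. For large even $L$, with positive probability we have
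$J_a\subseteq[1,L]$ for at least $19L/20$ points $a\in[1,L]$, including $a=L/2$. Fix this set of points
and the values of $(Y_a,r_a)$ on it, so as to obtain an event of positive probability that depends only
on $U_{[1,L]}$.

For every $N\ge2$, the translates of this event by $0,L,\dots,(N-1)L$ occur together with positive
probability. When they do, let $I=[L/2,\,L/2+(N-1)L]$. The word $Y_I$ differs from a word of period $L$
in at most $NL/20\le|I|/10$ places, so $Y_I\in A_I$ for large $N$. But the radii at the endpoints of $I$
do not depend on $N$. Hence property (2) of Theorem~\ref{th:thin} fails. \qed

\end{document}
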